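\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\uw}{\underline{w}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ch}{Ch}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[A Kouchnirenko inequality for L\^e numbers]{A Kouchnirenko inequality for L\^e numbers and its case of equality}
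\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound from below, in the lexicographic order, the L\^e numbers of an arbitrary analytic germ $f\colon(\cc^n,0)\to(\cc,0)$ in any linear coordinates in which they are defined. The bound is explicit in terms of the Newton polyhedron of $f$ and the matroid of the coordinates, and we give a necessary and sufficient condition for it to be attained. Under this condition, the same data decide whether the L\^e numbers exist. This extends a theorem of Eyral, Oleksik and R\'o\.zycki on non-degenerate functions. As a corollary, we characterize the functions whose generic L\^e numbers are minimal for a given Newton polyhedron.
\end{abstract}

\maketitle

\section{Introduction}

For a function $f\colon(\cc^n,0)\to(\cc,0)$ with an isolated singularity, three facts relate the Milnor number $\mu(f)$ to the Newton number $\nu(f)$. First, $\mu(f)\geq\nu(f)$. Second, equality holds if $f$ is Newton non-degenerate. Both are due to A.~G.~Kouchnirenko \cite{K} (see \cite{BO} for non-convenient functions). Third, non-degeneracy is not necessary for equality, and the exact condition is known: P.~Mondal \cite{Mo} expressed it through the initial forms of the partial derivatives of $f$.

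When the singularity is not isolated, the place of $\mu(f)$ is taken by the L\^e numbers of D.~B.~Massey \cite{M1}. They depend on a system of linear coordinates, and in a given system they may fail to exist. C.~Eyral, G.~Oleksik and A.~R\'o\.zycki \cite[Theorem 4.1]{EOR} extended the second fact to these numbers. They compute them from a Newton diagram under three hypotheses: $f$ is non-degenerate, the coordinates are those in which the diagram is drawn, and the L\^e numbers are known to exist.

In this paper we extend all three facts, and we allow any linear coordinates $\ell$. To a Newton polyhedron $P$ and to the matroid of $\ell$ we attach \emph{L\^e--Newton numbers}, given by volumes and beta invariants. We show that they bound lexicographically the L\^e numbers of every function supported in $P$, and that the bound is attained exactly by the functions which we call \emph{$(P,\ell)$-regular}. For a regular function, the existence of the L\^e numbers is a combinatorial property of $(P,\ell)$. These statements form Theorem \ref{main}. The termwise inequality is false (Section \ref{ex1}).

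Two cases are especially simple. In the coordinates of the diagram, we find exactly which functions have the L\^e numbers computed in \cite{EOR}, and we replace the existence hypothesis by a test on the diagram (Corollaries \ref{corz} and \ref{corex}). In generic coordinates, the L\^e numbers are the Segre numbers of the Jacobian ideal \cite{GG}, and regularity amounts to two conditions on initial forms (Corollary \ref{corgen}).

As in \cite{EOR}, we reduce to isolated singularities by adding high powers of the coordinates. We also use Massey's description of the L\^e numbers by iterated nearby and vanishing cycles \cite{M3}, and Bernstein's deformation argument in the form given in \cite{Mo}. The main work is to eliminate the added powers from the resulting condition for equality.

Section \ref{sle} deals with L\^e numbers, and Section \ref{snewton} defines regularity and the L\^e--Newton numbers. Sections \ref{smain}, \ref{scor} and \ref{sex} contain the main theorem, its corollaries and examples. The theorem is proved in Section \ref{sproof}, and Corollary \ref{corgen} in Section \ref{sgen}. An auxiliary proposition is proved in the appendix.

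\section{L\^e numbers}\label{sle}

Throughout, $n\geq2$, $\cO=\cc\{z_1,\dots,z_n\}$ has maximal ideal $\mm$, and $0\neq f\in\mm^2$. We put $T=(\cc^*)^n$ and $[k]=\{1,\dots,k\}$. The sets $[0]=\emptyset,[1],\dots,[n-1]$ are called \emph{initial}. We fix a second system of linear coordinates $\ell=(\ell_1,\dots,\ell_n)$, possibly equal to $z$. We write $L_k=V(\ell_1,\dots,\ell_k)$, and for $B\subseteq[n]$ we let $V_B$ be the span of the $d\ell_j$, $j\in B$.

\subsection{L\^e cycles and L\^e numbers}
The reference is \cite{M1}. Let $\Sigma f$ be the critical locus of $f$. The polar variety $\Gamma^k$ is obtained from the scheme $V(\partial f/\partial\ell_{k+1},\dots,\partial f/\partial\ell_n)$ by discarding the components that lie in $\Sigma f$. For $0\leq k\leq n-1$, the L\^e cycles and L\^e numbers are
\[
\Lambda^k=[\Gamma^{k+1}\cap V(\partial f/\partial\ell_{k+1})]-[\Gamma^k],
\qquad \lambda^k_{f,\ell}=(\Lambda^k\cdot L_k)_0 .
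\]
The L\^e numbers are \emph{defined} if, near $0$, each $\Gamma^k$ and each $\Lambda^k$ is purely $k$-dimensional or empty, and $\Lambda^k\cap L_k\subseteq\{0\}$. For generic $\ell$ they are defined and independent of $\ell$. These values are the \emph{generic L\^e numbers}.

\subsection{Extended L\^e numbers}
For a perverse sheaf $\cK$ of $\cc$-vector spaces and a function $g$, let $\Psi_g\cK$ and $\Phi_g\cK$ be the nearby and vanishing cycles, shifted so as to be perverse and extended by zero. For $J\subseteq[n]$, put $\Theta_j=\Psi_{\ell_j}$ if $j\in J$ and $\Theta_j=\Phi_{\ell_j}$ otherwise. The perverse sheaf $\Theta_n\cdots\Theta_1\Phi_f\cc[n]$ is supported at $0$, so it is a vector space. We denote its dimension by $\lambda^J_{f,\ell}$. This non-negative integer exists for all $f$ and $\ell$.

For integers $a=(a_1,\dots,a_n)$, put
\[
b_j=a_j-1,\qquad b^J=\prod_{j\in J}b_j,\qquad h_a=f+\ell_1^{a_1}+\dots+\ell_n^{a_n}.
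\]
A statement holds \emph{for steep $a$} if it holds whenever each $a_j$ is large enough in terms of $a_1,\dots,a_{j-1}$ and the fixed data. A real polynomial in $a$ has constant sign for steep $a$. For $\sum c_Jb^J$, this is the sign of the last non-zero $c_J$, the sets $J$ being ordered by $\sum_{j\in J}2^j$.

\begin{proposition}\label{ext}
\begin{enumerate}
\item For steep $a$, the function $h_a$ has an isolated singularity and $\mu(h_a)=\sum_J\lambda^J_{f,\ell}\,b^J$.
\item The L\^e numbers are defined if and only if $\lambda^J_{f,\ell}=0$ for all non-initial $J$. In that case $\lambda^k_{f,\ell}=\lambda^{[k]}_{f,\ell}$.
\end{enumerate}
\end{proposition}

This variant of the Iomdine--L\^e--Massey formula is proved in the appendix.

\section{Regularity and L\^e--Newton numbers}\label{snewton}

\subsection{Newton polyhedra}
A \emph{Newton polyhedron} is a set $P=\conv(A)+\rr_+^n$ with $\emptyset\neq A\subseteq\zz_+^n$. When $A$ is the support of $f$ in the coordinates $z$, it is denoted by $\Gamma_+(f)$. Let $I_P\subseteq\cO$ be the ideal of functions supported in $P$. We always assume $f\in I_P\subseteq\mm^2$. Then $\partial f/\partial z_i$ lies in the monomial ideal $I_i=(I_P:z_i)$.

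For $w\in\rr^n_{>0}$, let $p(w)$ and $m_i(w)$ be the least $w$-degrees of a monomial of $I_P$ and of $I_i$ respectively, and let $\uw=\min_iw_i$. Since $z_iI_i\subseteq I_P\subseteq I_i$,
\begin{equation}\label{mp}
p(w)-w_i\leq m_i(w)\leq p(w).
\end{equation}
Let $f_w$ be the part of $f$ of $w$-degree $p(w)$, and $f_{i,w}$ the part of $\partial f/\partial z_i$ of $w$-degree $m_i(w)$. These polynomials may be zero, and there are finitely many of them. The function $f$ is \emph{non-degenerate} if, for $P=\Gamma_+(f)$, no $f_w$ has a critical point in $T$.

\subsection{Regularity}
An \emph{arc} is a non-constant analytic germ $\gamma\colon(\cc,0)\to(\cc^n,0)$. It is \emph{general} if no $z_i$ and no $\ell_j$ vanishes identically on it. For a general arc we always write
\[
z_i(\gamma(s))=x_is^{w_i}+\cdots,\qquad \ell_j(\gamma(s))=y_js^{v_j}+\cdots,\qquad v_0=p(w),
\]
with $x,y\in T$. An index $j\in[n]$ is \emph{$\varepsilon$-slow} if $v_j<\varepsilon\min(v_0,\dots,v_{j-1})$.

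For $0\neq u\in\cc^n$, put $m_u(w)=\min\{m_i(w):u_i\neq0\}$. The directional derivative $\partial_uf$ has order at least $m_u(w)$ along $\gamma$. The coefficient of $s^{m_u(w)}$ is the sum of the $u_if_{i,w}(x)$ over the $i$ with $m_i(w)=m_u(w)$.

\begin{definition}
The function $f$ is \emph{$(P,\ell)$-regular} if there is $\varepsilon>0$ with the following property. For every general arc $\gamma$ there is $u\neq0$ such that $\ell_j(u)=0$ for all $\varepsilon$-slow $j$, and $\ord\partial_uf(\gamma(s))=m_u(w)$.
\end{definition}

This condition involves $f$ only through the polynomials $f_{i,w}$.

\subsection{The Newton number along a linear subspace}\label{snu}
Let $E$ be a finite set, $G\subseteq\cc^E$ an $n$-dimensional linear subspace, and $Q\subseteq\rr_+^E$ a Newton polyhedron with $0\notin Q$. A \emph{flat} is the intersection of $G$ with a coordinate subspace. For flats $X'\subsetneq X$, let $\pp(X/X')^\circ$ be the complement in $\pp(X/X')$ of the images of the flats strictly between $X'$ and $X$. The number
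\[
\beta(X',X)=(-1)^{\dim(X/X')-1}\chi(\pp(X/X')^\circ)
\]
is Crapo's beta invariant of the corresponding minor of the matroid of $G$.

Let $\cF$ be a chain of flats $0=X_0\subsetneq\dots\subsetneq X_k=X$ with $k\geq1$, and put $\beta(\cF)=\prod_i\beta(X_{i-1},X_i)$. Let $E_X$ be the set of coordinates that do not vanish identically on $X$, and $Q_X=Q\cap\rr^{E_X}$. For $i\in[k]$, let $\mathbf u_i\in\{0,1\}^{E_X}$ be the indicator vector of the coordinates that vanish on $X_{i-1}$. Put
\[
C_\cF=\sum_{i=1}^k\rr_+\mathbf u_i,\qquad
\pi_\cF(\alpha)=(\langle\mathbf u_1,\alpha\rangle,\dots,\langle\mathbf u_k,\alpha\rangle).
\]
To break ties, fix $\delta\in\rr^E$ with $\mathbb Q$-linearly independent coordinates, and let $\delta_X$ be its projection to $\rr^{E_X}$. Define
\[
\Vol(\cF)=\sum_\Delta k!\,\Vol_k\bigl(\conv(\{0\}\cup\pi_\cF(\Delta))\bigr).
\]
The sum is over the compact $(k-1)$-dimensional faces $\Delta$ of $Q_X$ whose closed inner normal cone meets both $C_\cF\cap\rr_{>0}^{E_X}$ and $C_\cF+\delta_X$. Finally, summing over all chains, set
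\begin{equation}\label{nu}
\nu(Q,G)=(-1)^n+\sum_\cF(-1)^{n-\dim X}\beta(\cF)\Vol(\cF).
\end{equation}

\subsection{L\^e--Newton numbers}
Let $G_\ell\subseteq\cc^{2n}$ be the graph of $\ell$. Let $Q_a\subseteq\rr^{2n}_+$ be the Newton polyhedron generated by $P\times\{0\}$ and the points $a_j\mathbf e_{n+j}$, where the $\mathbf e_i$ are the standard basis vectors.

A compact face of $Q_a$ is the join of a compact face of $P$ (possibly empty) with some points $a_j\mathbf e_{n+j}$, $j\in J$. The volume attached to it in $\Vol(\cF)$ is therefore a constant times $\prod_{j\in J}a_j$. Whether the face occurs in $\Vol(\cF)$ is a semi-algebraic condition on $a$, so the answer is constant for steep $a$. This justifies the next definition.

\begin{definition}
The \emph{L\^e--Newton numbers} $\nu^J_{P,\ell}$, $J\subseteq[n]$, are given by
\[
\nu(Q_a,G_\ell)=\sum_J\nu^J_{P,\ell}\,b^J\qquad\text{for steep }a.
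\]
We write $\nu^k_{P,\ell}$ for $\nu^{[k]}_{P,\ell}$.
\end{definition}

They depend on $\ell$ only through the matroid of $G_\ell$, that is, through the list of vanishing minors of the matrix of $\ell$. For $\ell=z$ we shall see that
\begin{equation}\label{nuz}
\nu(Q_a,G_z)=\nu(P_a):=\sum_{I\subseteq[n]}(-1)^{n-|I|}|I|!\,\Vol_{|I|}(\rr_+^I\setminus P_a).
\end{equation}
This is Kouchnirenko's Newton number of the polyhedron $P_a$ generated by $P$ and the points $a_j\mathbf e_j$.

\section{The inequality and the case of equality}\label{smain}

We can now state the main result.

\begin{theorem}\label{main}
Let $P$ be a Newton polyhedron, let $0\neq f\in I_P\subseteq\mm^2$, and let $\ell$ be any system of linear coordinates.
\begin{enumerate}
\item The numbers $\nu^J_{P,\ell}$ are non-negative integers, independent of $\delta$.
\item If the L\^e numbers of $f$ with respect to $\ell$ are defined, then
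\[
(\lambda^{n-1}_{f,\ell},\dots,\lambda^0_{f,\ell})\geq(\nu^{n-1}_{P,\ell},\dots,\nu^0_{P,\ell})
\]
in the lexicographic order. Equality holds if and only if $f$ is $(P,\ell)$-regular.
\item If $f$ is $(P,\ell)$-regular, then its L\^e numbers with respect to $\ell$ are defined if and only if $\nu^J_{P,\ell}=0$ for all non-initial $J$.
\item Suppose that $f$ is non-degenerate and $P=\Gamma_+(f)$. Then $f$ is $(P,z)$-regular, and $f(t_1z_1,\dots,t_nz_n)$ is $(P,\ell)$-regular for generic $t\in T$.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sproof}.

\section{Corollaries}\label{scor}

For $\ell=z$ we have $v=w$, and the vector $u$ in the definition of regularity can be taken to be a basis vector. So item (2) takes the following form.

\begin{corollary}\label{corz}
Suppose that the L\^e numbers of $f\in I_P$ with respect to $z$ are defined. They equal the numbers $\nu^k_{P,z}$ if and only if there is $\varepsilon>0$ such that, for every $w\in\zz^n_{>0}$, the polynomials
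\[
f_{i,w}\quad\text{with}\quad w_i\geq\varepsilon\min(p(w),w_1,\dots,w_{i-1})
\]
have no common zero in $T$.
\end{corollary}

Items (2)--(4) and \eqref{nuz} give the numbers computed in \cite{EOR}, with no assumption of existence.

\begin{corollary}\label{corex}
Let $f$ be non-degenerate and $P=\Gamma_+(f)$. The L\^e numbers of $f$ with respect to $z$ are defined if and only if, for steep $a$, the polynomial $\nu(P_a)$ is a linear combination of $1,\ b_1,\ b_1b_2,\ \dots,\ b_1\cdots b_{n-1}$. They are then its coefficients.
\end{corollary}

In particular, if they exist for one non-degenerate function, then they exist for every non-degenerate function with the same diagram.

Let $\nu_P^k$ be the value of $\nu^k_{P,\ell}$ when no minor of $\ell$ vanishes. For generic coordinates, the criterion can be stated without reference to $\ell$.

\begin{corollary}\label{corgen}
The generic L\^e numbers of $f\in I_P$ are lexicographically at least $(\nu_P^{n-1},\dots,\nu_P^0)$. Equality holds if and only if both of the following conditions are satisfied.
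\begin{enumerate}
\item[(G1)] For every $w\in\zz^n_{>0}$, the polynomials $f_{1,w},\dots,f_{n,w}$ have no common zero in $T$.
\item[(G2)] For every $w\in\zz^n_{>0}$ with $p(w)/\uw$ large enough, the polynomials $f_{i,w}$ with $m_i(w)\leq p(w)-\uw$ have no common zero in $T$.
\end{enumerate}
\end{corollary}

This is proved in Section \ref{sgen}.

\section{Examples}\label{sex}

\subsection{The inequality is not termwise}\label{ex1}
Let $P=\Gamma_+(z_1^2z_2^2+z_2^4+z_3^4)$ and $\ell=z$. By \cite[Section 6]{EOR}, $(\nu^1,\nu^0)=(3,18)$. The function $f=z_2^2(z_1+z_2)^2+z_3^4$ has the same polyhedron, and its critical locus is also a curve. We find
\[
\Lambda^1=3[V(z_2,z_3)]+3[V(z_1+z_2,z_3)],\qquad[\Gamma^1]=3[V(z_1+2z_2,z_3)].
\]
Hence $(\lambda^1,\lambda^0)=(6,9)$, and $\lambda^0<\nu^0$.

\subsection{Calculation using formula \eqref{nu}}
Let $f=z_1^{\alpha_1}z_2^{\alpha_2}$ with $\alpha_1,\alpha_2\geq2$, and put $d=\alpha_1+\alpha_2$. Then $\nu(P_a)=(d-1)+(\alpha_2-1)b_1+(\alpha_1-1)b_2$, so the L\^e numbers with respect to $z$ are not defined.

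Now take $\ell=(z_1+z_2,z_2)$. The one-dimensional flats are $V(z_1)$, $V(z_2)$ and $V(\ell_1)$, and every $\beta(\cF)$ equals $1$. The chains ending at these lines have volumes $a_1,a_1,d$. The chain $0\subset G_\ell$ has volume $d$. The three chains of length two have volumes $\alpha_1a_1,\alpha_2a_1,0$. Thus
\[
\nu(Q_a,G_\ell)=1-(2a_1+d)+d+da_1=(d-1)+(d-2)b_1 .
\]
So the L\^e numbers with respect to $\ell$ are defined, and $(\lambda^1,\lambda^0)=(d-2,d-1)$.

\subsection{Regularity depends on the coordinates}
The function
\[
f=z_4(z_1+z_2+z_3)+z_5(z_1+2z_2+z_3+z_1^2)
\]
is degenerate, since $(z_4+z_5)(z_1+z_3)$ is one of the $f_w$. It has transversal type $A_1$ along the curve $(s,-s^2,s^2-s,0,0)$. A generic quadratic form with the same polyhedron $P$ gives $(\nu^1,\nu^0)=(1,0)$, both for $z$ and for $\ell=(z_2,z_1,z_3,z_4,z_5)$.

As $\mu(f+z_1^{a_1})=b_1$, the L\^e numbers for $z$ are $(1,0)$, and $f$ is $(P,z)$-regular. As $\mu(f+z_2^{a_1})=1+2b_1$, those for $\ell$ are $(2,1)$. Regularity for $\ell$ fails on the arcs $(s,s^2,-s,s^N,-s^N)$ with $N\to\infty$.

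The genericity of $t$ in Theorem \ref{main}(4) is needed. For $\ell=(z_1+z_2,z_2,z_3)$, the non-degenerate function $z_3(z_1+z_2+z_1^2)$ has L\^e numbers $(2,1)$, while its generic rescalings have $(1,0)$.

\section{Proof of Theorem \ref{main}}\label{sproof}

Let $\Omega=\bigoplus_i\cO\,dz_i$. The \emph{index} $\ind\omega$ of $\omega\in\Omega$ is the colength of the ideal of its coefficients, so that $\ind dh=\mu(h)$. For a submodule $\cM\subseteq\Omega$ of finite colength, let $\ind\cM<\infty$ be the least index of its elements.

Given an arc $\gamma$, we write $\omega(\gamma)$ for the result of substituting $\gamma(s)$ in the coefficients of $\omega$, the $dz_i$ being left unchanged. Let $\cM_\gamma$ be the $\cc\{s\}$-module generated by the $\omega(\gamma)$, $\omega\in\cM$. We say that $\gamma$ is \emph{bad} for $(\omega,\cM)$ if $\omega(\gamma)\in s\cM_\gamma$. Put
\[
\cM_P=\sum_iI_i\,dz_i,\qquad
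\cM_a=\cM_P+\sum_j\bigl(\cO\,\ell_j^{b_j}d\ell_j+\ell_j^{a_j}\Omega\bigr).
\]
The module $\cM_a$ has finite colength and contains $dh_a$. The theorem rests on four lemmas.

\begin{lemma}\label{lbad}
Let $\cM$ have finite colength and let $\omega\in\cM$. Then $\ind\omega=\ind\cM$ if and only if no general arc is bad for $(\omega,\cM)$.
\end{lemma}

\begin{lemma}\label{lreg}
For steep $a$, no general arc is bad for $(dh_a,\cM_a)$ if and only if $f$ is $(P,\ell)$-regular.
\end{lemma}

\begin{lemma}\label{lnd}
Item \textup{(4)} of Theorem \ref{main} holds.
\end{lemma}

\begin{lemma}\label{lvol}
Let $Q$ and $G$ be as in Section \ref{snu}, and let $H$ be a non-degenerate function on $\cc^E$ with $\Gamma_+(H)=Q$. For generic $t\in(\cc^*)^E$, the Milnor fibre $F$ of $H(t\,\cdot)|_G$ satisfies $(-1)^{n-1}(\chi(F)-1)=\nu(Q,G)$.
\end{lemma}

We first deduce the theorem. Choose a non-degenerate $f^0$ with $\Gamma_+(f^0)=P$. Then $H=f^0+\sum_jz_{n+j}^{a_j}$ is non-degenerate with polyhedron $Q_a$. Choose $t=(t',t'')\in T\times T$ that is generic in the sense of Lemma \ref{lvol} for each of the countably many $a$, and such that $f^0(t'z)$ is $(P,\ell)$-regular (Lemma \ref{lnd}). The restriction of $H(t\,\cdot)$ to $G_\ell$ is
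\begin{equation}\label{model}
f^0(t'z)+\sum_j(t_j''\ell_j)^{a_j}.
\end{equation}
Rescaling the $\ell_j$ affects neither regularity nor $\cM_a$. So, for steep $a$, the Milnor number of \eqref{model} is $\ind\cM_a$ by Lemmas \ref{lbad} and \ref{lreg}, and it is $\nu(Q_a,G_\ell)$ by Lemma \ref{lvol}.

If $\ell=z$ and $f^0$ is a generic combination of the monomials at the vertices of $P$, then for generic $t$ the function \eqref{model} is non-degenerate with polyhedron $P_a$. Hence Lemma \ref{lvol} and Kouchnirenko's theorem give \eqref{nuz}.

Now let $f$ be arbitrary. By Proposition \ref{ext}(1), for steep $a$,
\[
\sum_J\lambda^J_{f,\ell}\,b^J=\ind dh_a\geq\ind\cM_a=\sum_J\nu^J_{P,\ell}\,b^J .
\]
If $f$ is regular, equality holds by Lemmas \ref{lbad} and \ref{lreg}, so $\lambda^J_{f,\ell}=\nu^J_{P,\ell}$ for all $J$. Since regular functions exist, this proves (1). Together with Proposition \ref{ext}(2), it proves (3) and the regular case of (2).

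If $f$ is not regular, the inequality is strict. So $\lambda^J_{f,\ell}>\nu^J_{P,\ell}\geq0$ for the last $J$ at which the two differ. If the L\^e numbers are defined, this $J$ is initial by Proposition \ref{ext}(2), and the inequality in (2) is strict. This proves the theorem, and we turn to the lemmas.

\subsection{Bad arcs}

\begin{proof}[Proof of Lemma \ref{lbad}]
Suppose that $\omega(\gamma)=\sum_kt_k(s)\omega_k(\gamma)$ with $\omega_k\in\cM$ and $t_k(0)=0$. For small $s\neq0$, the form $\omega-\sum_kt_k(s)\omega_k$ lies in $\cM$ and vanishes at $\gamma(s)\neq0$. By conservation of number, $\ind\omega>\ind\cM$.

Conversely, suppose that $\ind\omega>\ind\cM$. If $\ind\omega=\infty$, then $\omega$ vanishes on an arc, which is bad. Otherwise choose $\omega'\in\cM$ of least index. The index is upper semicontinuous for the Zariski topology on jets, so $\omega+t(\omega'-\omega)$ has least index for all but finitely many $t$. By conservation of number, it has zeros other than $0$ that tend to $0$ with $t$. The curve selection lemma gives a bad arc. Finally, $\cM\supseteq\mm^N\Omega$ for some $N$, so a bad arc stays bad under perturbations of high order. It can therefore be made general.
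\end{proof}

\subsection{Critical arcs}
Let $\gamma=\sum_c\gamma_cs^c$ be a general arc. We abbreviate $p(w)$ and $m_i(w)$ to $p$ and $m_i$, and put
\[
M=(\cM_P)_\gamma=\bigoplus_is^{m_i}\cc\{s\}\,dz_i,\qquad
\xi_c=\sum_{m_i=c}f_{i,w}(x)\,dz_i .
\]
Let $U_c$ be the span of the $dz_i$ with $m_i<c$. For $B\subseteq[n]$, call $\gamma$ \emph{$B$-critical} if $\ord\partial_uf(\gamma)>m_u(w)$ for all $u\neq0$ annihilated by $V_B$. This says that each $\xi_c$ vanishes on the annihilator of $V_B+U_c$. Equivalently, for each $c\in\{m_1,\dots,m_n\}$ there is
\begin{equation}\label{omega}
\omega_c\in V_B\cap(\xi_c+U_c).
\end{equation}
In that case
\begin{equation}\label{cong}
df(\gamma)\equiv\sum_cs^c\omega_c\pmod{sM}.
\end{equation}
Conversely, if $df(\gamma)\in sM+\cc\{s\}V_B$, then evaluation on $u$ shows that $\gamma$ is $B$-critical.

Call $\theta\in\cc\{s\}^n$ \emph{logarithmic} if $\ord z_i(\theta)\geq w_i$ and $\ord\ell_j(\theta)\geq v_j$ for all $i,j$. Each Taylor term $\gamma_cs^c$ is logarithmic. Let $\bar\theta_i$ be the coefficient of $s^{w_i}$ in $z_i(\theta)$. By \eqref{mp}, elements of $M$ take values of order at least $p$ on a logarithmic $\theta$. Moreover
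\begin{equation}\label{log}
df(\gamma)(\theta)=df_w(x)(\bar\theta)\,s^p+\cdots .
\end{equation}

Consider the linear functions $w_i$, $v_j$ and $\langle w,\alpha\rangle$ on $\rr^{2n}_{>0}$, where $z^\alpha$ runs over the minimal monomial generators of $I_P,I_1,\dots,I_n$. Their relative order, ties included, divides $\rr^{2n}_{>0}$ into finitely many relatively open rational convex cones, which we call \emph{cells}. On a cell, $p$ and the $m_i$ are linear, and $f_w$ and the $f_{i,w}$ do not change. We extend $p$ and the $m_i$ linearly to the span of the cell. Given $B$, let $j^-$ denote the largest element of $B\cup\{0\}$ that is smaller than $j$.

\begin{lemma}\label{lcell}
Suppose that $f$ is not $(P,\ell)$-regular. Then there are a set $B$, a cell $\sigma$, rational numbers $\kappa,\varepsilon_0>0$, and a $B$-critical general arc $\gamma$ with $(w,v)\in\sigma$, with the following properties.
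\begin{enumerate}
\item[(a)] Let $S$ be the subset of $\sigma$ where $v_0=1$ and $v_j\geq\kappa v_{j^-}$ for all $j\notin B$. Its projection to the coordinates $(v_j)_{j\in B}$ contains the region where $0<v_j<\varepsilon_0v_{j^-}$ for all $j\in B$. In particular, $p$ and the $v_j$, $j\in B$, are linearly independent on $\sigma$.
\item[(b)] We have $f_w(x)=0$. If $d\ell_j$ occurs in $\omega_{m_i}$, then $m_i+v_j>p$ on $\sigma$.
\item[(c)] If $B\neq\emptyset$, then $\gamma$ can be chosen with $p/\uw$ arbitrarily large.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a sequence of arcs that violate the definition of regularity with $\varepsilon\to0$. Passing to a subsequence, we may assume that their orders lie in one cell $\sigma$, and that each ratio $v_j/\min(v_0,\dots,v_{j-1})$ converges in $[0,\infty]$. Let $B$ be the set of $j$ for which the limit is $0$. Eventually $B$ contains all slow indices, so the arcs are $B$-critical.

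For $j\in B$ we have $v_j/v_{j^-}\to0$. By induction on $j$, there is $\kappa>0$ such that eventually $v_j\geq\kappa v_{j^-}$ for all $j\notin B$. Let $\gamma$ be any sufficiently late arc, so that the $v_j$, $j\in B$, are distinct. Since $v_j\geq\uw$, we get (c).

The projection of $S$ is defined by finitely many affine equations and inequalities. For small $\varepsilon_0$, each of the affine functions involved has constant sign on the region in (a). This region meets the projection, because it contains the normalized orders of the late arcs. This proves (a).

Suppose that $d\ell_j$ occurs in $\omega_{m_i}$, and view $\omega_{m_i}$ as a linear function on $\cc^n$. Its order along $\gamma$ is at most $v_j$, as the orders of the $\ell_{j'}$, $j'\in B$, are distinct. It is a combination of the $z_k$ with $m_k\leq m_i$, so one of these has $w_k\leq v_j$. Both inequalities hold throughout $\sigma$. Hence $m_i+v_j\geq m_k+w_k\geq p$ on $\sigma$.

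Let $\zeta$ be in the span of $\sigma$. For each value $c$ taken by a coordinate of $(w,v)$, let $\zeta_c$ be the corresponding coordinate of $\zeta$. Evaluate \eqref{cong} on the logarithmic vector $\sum_c\zeta_c\gamma_cs^c$. By \eqref{log} and Euler's identity, the coefficients of $s^p$ give
\[
p(\zeta)f_w(x)=\sum_{j\in B}c_j\,y_j\,v_j(\zeta).
\]
Here $c_j$ is the coefficient of $d\ell_j$ in $\omega_{p-v_j}$, or $0$ if $p-v_j$ is not among the $m_i$. By (a), $f_w(x)=0$ and all $c_j=0$. So $m_i+v_j>p$ at $(w,v)$. A non-negative linear function on a relatively open cone that is positive at one point is positive everywhere. This proves (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lreg}]
Put $a_0=b_0=1$. Suppose first that $f$ is regular with constant $\varepsilon$, and that a general arc $\gamma$ is bad. Let $q=a_jv_j$ be the least of $a_1v_1,\dots,a_nv_n$. We claim that $q\geq p$.

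Let $\theta=\gamma_{v_j}s^{v_j}$. The series $\ell_k(\gamma)^{b_k}\ell_k(\theta)$ has order $q$ for $k=j$. For $k\neq j$, it vanishes if $v_k>v_j$, and it has order greater than $a_kv_k\geq q$ if $v_k<v_j$. If $v_k=v_j$, its order is $a_kv_k$, which exceeds $q$ because $a_k\neq a_j$. So if $q<p$, then $dh_a(\gamma)(\theta)$ has order exactly $q$. But all elements of $(\cM_a)_\gamma$ then take values of order at least $q$ on $\theta$, so $\gamma$ is not bad. This proves the claim.

Put $B=\{j\in[n]:b_jv_j\leq p\}$. By the claim and \eqref{mp}, along $\gamma$ we have $\ell_j^{a_j}\Omega\subseteq M$ for all $j$, and $\ell_j^{b_j}d\ell_j\in sM$ for $j\notin B$. Since $\gamma$ is bad, $df(\gamma)\in sM+\cc\{s\}V_B$, so $\gamma$ is $B$-critical. For $j\in B$ and $0\leq i<j$,
\[
v_j\leq p/b_j\leq a_iv_i/b_j<\varepsilon v_i .
\]
Thus every $j\in B$ is $\varepsilon$-slow, which contradicts regularity.

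Now suppose that $f$ is not regular, and take the data of Lemma \ref{lcell}. We shall change the orders and leading coefficients of $\gamma$ so as to obtain a bad arc. Write the right side of \eqref{cong} as $\sum_{j\in B'}\eta_j(s)\,d\ell_j$, where $B'\subseteq B$ and $\eta_j=r_js^{e_j}+\cdots$ with $r_j\neq0$. Each $e_j$ is one of the $m_i$, and we regard it as a linear function on $\sigma$. By (b) and \eqref{mp}, $p-v_j<e_j\leq p$. For $j\in B\setminus B'$, put $e_j=2p$.

For steep $a$, the box $\prod_{j\in B}[1/(2b_j),2/b_j]$ lies in the projection of $S$, by (a). Lift its vertices to the convex set $S$ and interpolate multilinearly. This gives a continuous section $\iota$ over the box, on whose image $1/2\leq e_j\leq2$. So $(e_j\circ\iota/b_j)_{j\in B}$ maps the box to itself, and it has a fixed point by Brouwer's theorem. At the corresponding point of $S$,
\begin{equation}\label{tune}
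b_jv_j=e_j\quad(j\in B),\qquad b_jv_j>p\quad(j\notin B').
\end{equation}
Indeed, for $j\notin B$ we have $b_jv_j\geq\kappa b_j/(2b_{j^-})>1$. The conditions \eqref{tune} are linear, homogeneous and rational, so they hold at an integer point $(w',v')$ of $\sigma$.

For each value $c$ of a coordinate of $(w,v)$, let $c'$ be the corresponding coordinate of $(w',v')$. For $\zeta$ in the complex span of $\sigma$, put
\[
\gamma'(s)=\sum_c\exp(\zeta_c)\,\gamma_c\,s^{c'} .
\]
As $c\mapsto c'$ is increasing, $\gamma'$ is a general arc with orders $(w',v')$ and leading coefficients $x_i\exp w_i(\zeta)$ and $y_j\exp v_j(\zeta)$. Passing from $\gamma$ to $\gamma'$ leaves $U_{m_i}$ unchanged and multiplies $\xi_{m_i}$ by $\exp m_i(\zeta)$. So \eqref{omega} and \eqref{cong} hold for $\gamma'$ with rescaled forms $\omega_{m_i}$, and $\eta_j$ becomes $r_j\exp(e_j(\zeta))s^{e_j(w')}+\cdots$.

By (a), the linear functions $v_j-e_j/b_j$, $j\in B$, are independent for steep $a$. Hence we can choose $\zeta$ such that
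\[
r_j\exp(e_j(\zeta))+a_j\bigl(y_j\exp v_j(\zeta)\bigr)^{b_j}=0\qquad(j\in B').
\]
Along $\gamma'$, the leading term of $a_j\ell_j^{b_j}$ then cancels that of $\eta_j$ for $j\in B'$. For $j\notin B'$, the form $\ell_j^{b_j}d\ell_j$ lies in $s(\cM_P)_{\gamma'}$ by \eqref{tune}. Therefore $\gamma'$ is bad for $(dh_a,\cM_a)$.
\end{proof}

We shall use Kleiman's theorem \cite{Kl} several times: in a complex homogeneous variety, a generic translate of a smooth subvariety is transversal to any given smooth subvariety.

\begin{proof}[Proof of Lemma \ref{lnd}]
For a general arc, the vectors $\bar\theta$ with $\theta$ logarithmic form a linear subspace $W$, which contains $x=\bar\gamma$. It depends only on the relative order of the coordinates of $(w,v)$, so finitely many $W$ occur. If a function $f$ is not regular, then Lemma \ref{lcell}(b), \eqref{cong} and \eqref{log} give $w$, $W$ and $x\in W\cap T$ with
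\[
f_w(x)=0,\qquad df_w(x)|_W=0 .
\]
For $\ell=z$ we have $W=\cc^n$, so this cannot happen for non-degenerate $f$. For arbitrary $\ell$, generic translates of the smooth hypersurfaces $V(f_w)\cap T$ are transversal to all the $W\cap T$. So it cannot happen for $f(tz)$ with $t$ generic.
\end{proof}

\subsection{The volume formula}
The next proof follows Varchenko's method \cite{V}. The weights in \eqref{weights} are those of the Chern--Schwartz--MacPherson cycles of matroids \cite{LRS}.

\begin{proof}[Proof of Lemma \ref{lvol}]
The sets $X^\circ=X\cap(\cc^*)^{E_X}$, for the flats $X\neq0$, partition $G\setminus\{0\}$. So it suffices to prove that
\begin{equation}\label{chiX}
\chi(F\cap X^\circ)=(-1)^{\dim X-1}\sum_{\cF\text{ ending at }X}\beta(\cF)\Vol(\cF).
\end{equation}
Both sides vanish if $Q_X=\emptyset$. Otherwise $H|_{\cc^{E_X}}$ is non-degenerate with polyhedron $Q_X$.

Subdivide $\rr_+^{E_X}$ according to the relative order of the coordinates. In the corresponding toric variety, the closure of $X^\circ$ is the maximal wonderful model of De Concini and Procesi \cite{DP}. It is smooth and transversal to the orbits. Over the origin it meets exactly the orbits of the cones $C_\cF$, along $\prod_i\pp(X_i/X_{i-1})^\circ$.

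Choose a regular fan that refines both this subdivision and the normal fan of $Q_X$. Let $O_\tau$ be its orbits and $\tilde X$ the new closure of $X^\circ$. Smoothness and transversality persist, and the new strata are torus bundles over the old ones. So for a $k$-dimensional cone $\tau$ that meets the open orthant,
\begin{equation}\label{weights}
\chi(\tilde X\cap O_\tau)=
\begin{cases}
(-1)^{\dim X-k}\beta(\cF)&\text{if $\tau\subseteq C_\cF$ with $\cF$ of length $k$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Let $D$ be the non-toric part of the divisor of the pull-back of $H(t\,\cdot)$. By non-degeneracy and Kleiman's theorem, $D$ is transversal to all these strata for generic $t$. So the pull-back has normal crossings on $\tilde X$, together with the boundary, near the fibre over $0$. A'Campo's formula \cite{A} gives
\[
\chi(F\cap X^\circ)=\sum_\rho q(\rho)\,\chi\bigl((\tilde X\cap O_\rho)\setminus D\bigr).
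\]
Here $\rho$ runs over the primitive generators of the rays in the open orthant, and $q(\rho)=\min_{Q_X}\langle\rho,\cdot\rangle$.

Fix $\rho$. Let $Z=\tilde X\cap\overline O_\rho$, with boundary $\partial Z=Z\setminus O_\rho$. Let $A_{k-1}$ be the $(k-1)$-dimensional part of $c(T_Z(-\log\partial Z))\cap[Z]$, pushed forward to the smooth complete toric variety $\overline O_\rho$. The logarithmic Gauss--Bonnet formula gives
\[
\chi\bigl((\tilde X\cap O_\rho)\setminus D\bigr)=\int_Z\frac{c(T_Z(-\log\partial Z))}{1+D}=\sum_{k\geq1}(-1)^{k-1}A_{k-1}\cdot D^{k-1}.
\]
On a closed stratum of $Z$, the bundle $T_Z(-\log\partial Z)$ is an extension of the logarithmic tangent bundle of the stratum by a trivial bundle. Hence $A_{k-1}\cdot\overline O_\tau=\chi(\tilde X\cap O_\tau)$ for every $k$-dimensional cone $\tau\ni\rho$. For a cone $\tau'\ni\rho$ of codimension $k-1$, the number $D^{k-1}\cdot\overline O_{\tau'}$ is the normalized $(k-1)$-dimensional lattice volume of the face $\Delta$ of $Q_X$ dual to $\tau'$.

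The displacement rule of Fulton and Sturmfels \cite{FS} states that
\[
A_{k-1}\cdot D^{k-1}=\sum[\zz^{E_X}:N_\tau+N_{\tau'}]\,(A_{k-1}\cdot\overline O_\tau)(D^{k-1}\cdot\overline O_{\tau'}).
\]
Here $N_\tau$ is the lattice of integer points in the span of $\tau$, and the sum is over the pairs as above such that $\tau+\delta_X$ meets $\tau'$.

As $\rho$ and $k$ vary, the triples $(\rho,\tau,\tau')$ with $\tau\subseteq C_\cF$ as in \eqref{weights} and $\dim\Delta=k-1$ correspond bijectively to the pairs $(\cF,\Delta)$ of Section \ref{snu}. Indeed, for such a pair, the genericity of $\delta$ forces $C_\cF$ and the normal cone of $\Delta$ to span $\rr^{E_X}$. So they meet in a single ray $\rho$. Modulo $\rho$, the displaced cones meet in one point, which selects $\tau$ and $\tau'$.

Finally, the index times the lattice volume of $\Delta$ is the lattice volume of $\pi_\cF(\Delta)$. This polytope lies at lattice distance $q(\rho)$ from $0$, so multiplication by $q(\rho)$ gives $k!\Vol_k(\conv(\{0\}\cup\pi_\cF(\Delta)))$. Together with \eqref{weights}, this proves \eqref{chiX}.
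\end{proof}

\section{Proof of Corollary \ref{corgen}}\label{sgen}

By Theorem \ref{main}(2), it suffices to show that, for generic $\ell$, regularity is equivalent to (G1) and (G2). Note that any $n$ of the $2n$ forms $z_i,\ell_j$ are then independent. Given $w$, let $K=\{i:w_i=\uw\}$, and let $x_K$ be obtained from $x$ by setting the coordinates outside $K$ equal to $0$.

\subsection{The conditions are sufficient}
Suppose that $f$ is not regular, and take the data of Lemma \ref{lcell}. If $B=\emptyset$, then all $\xi_c$ vanish and (G1) fails. If $B\neq\emptyset$, we show that $\omega_c=0$ for $c\leq p-\uw$. Then $\xi_c=0$ for these $c$, and (G2) fails by Lemma \ref{lcell}(c).

Suppose that the least $c$ with $\omega_c\neq0$ satisfies $c\leq p-\uw$. Let $R$ be the set of $j$ such that $d\ell_j$ occurs in $\omega_c$. For $j\in R$, Lemma \ref{lcell}(b) gives $v_j>\uw$, that is, $\ell_j(x_K)=0$. Hence $|R|<|K|$, and these $\ell_j$ are independent on $\cc^K$. So $\omega_c$ involves some $dz_i$ with $i\in K$, and $c=p-\uw$ by \eqref{mp}.

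The derivative $\partial f_w/\partial z_i$ equals $f_{i,w}$ if $m_i=p-w_i$, and is zero otherwise. For $i\notin K$ it therefore vanishes at $x$, by the minimality of $c$. For $i\in K$ its value at $x$ is the coefficient of $dz_i$ in $\omega_c$. Thus $df_w(x)$ is a non-zero combination of the differentials of the functions $\ell_j(z_K)$, $j\in R$. These functions vanish at $x$, and so does $f_w$. This contradicts Bertini's theorem on $\{f_w=0,\ df_w\neq0\}\cap T$, since $\ell$ is generic and there are finitely many triples $(f_w,K,R)$.

\subsection{The conditions are necessary}
Suppose that $f$ is regular for generic $\ell$. Then (G1) holds, because a common zero would give an $\emptyset$-critical arc. To prove (G2), divide $\rr^n_{>0}$ into cells as in Section \ref{sproof}, omitting the $v_j$ and also fixing the signs of the $m_i-p+\uw$. Call a cell \emph{unbounded} if $p/\uw$ is unbounded on it.

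\emph{Step 1: a dimension bound.} For $w$ in an unbounded cell and $c\in\rr$, let $A(w,c)\subseteq\pp^{n-1}\times\check\pp^{n-1}$ be the set of pairs $([x_K],[\xi])$ such that
\[
x\in T,\qquad\xi_{c'}=0\ \text{ for all }c'<c,\qquad0\neq\xi\in\xi_c+U_c .
\]
This constructible set depends only on the cell and on the position of $c$ among the $m_i$. We claim that its dimension is at most $n-2$.

Otherwise it contains an irreducible locally closed set $A'$ of dimension $n-1$. For some $0\leq k\leq n-1$, the closure of $A'$ has non-zero intersection number with $Z_k=\pp(L_k)\times\pp(V_{[k+1]})$. The group $GL_n$ has two orbits on $\pp^{n-1}\times\check\pp^{n-1}$, and $Z_k$ has codimension $n-1$ in each. By Kleiman's theorem, $Z_k$ avoids $\overline{A'}\setminus A'$ for generic $\ell$. So it contains a point $([x_K],[\xi])$ of $A'$.

Since $0\neq x_K\in L_k$, we have $|K|>k$, and $\ell_1,\dots,\ell_{k+1}$ are independent on $\cc^K$. Choose an integer point $w$ of the cell with $p/\uw$ very large, keeping $c$ in the same position. By adding higher order terms to the coordinates in $K$ of $(x_is^{w_i})_i$, we obtain an arc with $v_{k+1}\leq2\uw$ and with any prescribed $v_1,\dots,v_k>\uw$. After a perturbation of high order it is general. So for any $\varepsilon$ we can make $1,\dots,k+1$ all $\varepsilon$-slow.

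This arc is $[k+1]$-critical. Indeed, \eqref{omega} is satisfied by $0$ at the levels below $c$, and by $\xi$ at level $c$. Moreover $\xi$ gives a linear relation between $d\ell_1,\dots,d\ell_{k+1}$ and the $dz_i$ with $m_i\leq c$. So there are more than $n$ of these forms, they span all covectors, and \eqref{omega} can be solved at the levels above $c$. This contradicts regularity and proves the claim.

\emph{Step 2: a form of least index.} Let $N$ be any integer that exceeds $p/\uw$ on all bounded cells. Let $g\in\Omega$ have generic homogeneous coefficients of degree $N$. By Step 1 and Kleiman's theorem for $GL_n\times GL_n$, the graph of $g\colon\pp^{n-1}\to\check\pp^{n-1}$ avoids every $A(w,c)$. Put $\omega=df+g$ and $\cM=\cM_P+\mm^N\Omega$.

Suppose that a general arc is bad for $(\omega,\cM)$, and put $c=N\uw$. Then $\xi_{c'}=0$ for $c'<c$, and $-g(x_K)\in\xi_c+U_c$. On a bounded cell this contradicts (G1), and on an unbounded cell it contradicts the choice of $g$. By Lemma \ref{lbad}, $\ind\omega=\ind\cM$. Let
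\[
\omega_t=\omega+\sum t_{i,\alpha}z^\alpha dz_i,
\]
where $z^\alpha$ runs over the minimal generators of $I_i+\mm^N$. By conservation of number, for small $t$ the origin is the only zero of $\omega_t$ in a fixed neighbourhood.

\emph{Step 3: an inequality.} We show that, for every monomial $z^\alpha\in I_P$,
\begin{equation}\label{loj}
|z^\alpha|\leq C\,\|\omega_t(z)\|^{1+1/N}\qquad\text{near }(z,t)=(0,0).
\end{equation}
Given $w$, put $q=\min(p,(N+1)\uw)$. Let $R$ be the set of $i$ such that $z_i$ divides a monomial of $w$-degree $q$ in $I_P+\mm^{N+1}$. For $i\in R$, take the part of degree $q-w_i$ of the $i$th coefficient of $\omega_t$. These are $|R|$ non-zero $w$-homogeneous polynomials in the variables indexed by $R$. For generic $t$ their coefficients are generic, so they have no common zero in $T$. Only finitely many such systems occur. Hence, for generic $t$ and every arc not contained in a coordinate hyperplane,
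\[
\ord\omega_t(\gamma)\leq q-\uw\leq\tfrac N{N+1}\,q\leq\tfrac N{N+1}\,p .
\]

We pass to all $t$ by Teissier's argument for the specialization of integral dependence \cite{T}. The map $(z,t)\mapsto(\omega_t(z),t)$ is finite. Let $S_r(\xi,t)$ be the $r$th elementary symmetric function of the values of $z^\alpha$ on its fibres. For small $t$, the whole fibre over $(\xi,t)$ tends to $z=0$ as $\xi\to0$, by Step 2. Restricting to a generic line in $\xi$, the estimate above shows that $S_r(\cdot,t)$ has order at least $r(1+1/N)$ at $\xi=0$ for generic $t$. By continuity this holds for all small $t$. The usual bound for the roots of a monic polynomial now gives \eqref{loj}.

\emph{Step 4: conclusion.} Suppose that (G2) fails. Then on some unbounded cell the system in (G2) has a zero $x\in T$. By (G1), we may put $c=\min\{m_i:f_{i,w}(x)\neq0\}$. This is a linear function on the cell, and $c>p-\uw$. So $c/\uw$ is unbounded, and for large $N$ there is an integer point $w$ of the cell with $c=N\uw$.

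Let $\gamma=(x_is^{w_i})_i$. If $m_i<c$, the $i$th coefficient of $\omega(\gamma)$ has order greater than $m_i$, so we can cancel it by a suitable $t_{i,\alpha}(s)$ vanishing at $s=0$. The other coefficients have order at least $c$. Thus $\ord\omega_{t(s)}(\gamma(s))\geq c$. Then \eqref{loj} gives $p\geq c(1+1/N)=c+\uw$, a contradiction. \qed

\appendix
\section{Proof of Proposition \ref{ext}}

We work near $0$. Let $\Ch\cK$ be the support of the characteristic cycle of a perverse sheaf $\cK$, and let $g(0)=0$. We use the following known facts.
\begin{enumerate}
\item[(F1)] The functors $\Psi_g$ and $\Phi_g$ are exact, and there is a distinguished triangle $\cK|_{V(g)}[-1]\to\Psi_g\cK\to\Phi_g\cK\to$ \cite{KS}.
\item[(F2)] $\supp\Phi_g\cK=\{x:(x,dg(x))\in\Ch\cK\}$ \cite[Proposition 2.6, Remark 3.5]{M2}.
\item[(F3)] Suppose that $\Ch\cK$ contains no non-zero conormal vector to a submanifold $Y$ of codimension $k$. Then $\cK|_Y[-k]$ is perverse, and its characteristic variety is the image of $(\Ch\cK)|_Y$ in $T^*Y$. This is the non-characteristic pull-back formula \cite[Chapters IX--X]{KS}, applied to an effective cycle.
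\item[(F4)] The projectivization of $\Ch\Phi_f\cc[n]$ is the exceptional divisor of the blow-up of the Jacobian ideal (Kashiwara, L\^e--Mebkhout; see \cite[Section 2]{PP}).
\end{enumerate}

\begin{proof}[Proof of item \textup{(1)}]
For a constructible function $\varphi$ and $x\in V(g)$, let $\psi_g\varphi(x)$ be the Euler integral of $\varphi$ over the Milnor fibre of $g$ at $x$, and let $\phi_g\varphi(x)=\varphi(x)-\psi_g\varphi(x)$. Extend both functions by zero. On stalk Euler characteristics, $\Phi_g$ and $\Psi_g$ act as $\phi_g$ and $-\psi_g$. We claim that, for $h,g\in\mm$ and large $N$,
\begin{equation}\label{iom}
\phi_{h+g^N}\varphi=\phi_{g^N}\phi_h\varphi=\bigl(\phi_g-(N-1)\psi_g\bigr)\phi_h\varphi\qquad\text{near }0 .
\end{equation}
This is a numerical version of a formula of Guibert, Loeser and Merle \cite{GLM}. The second equality is clear.

The operators commute with proper push-forward. By resolution of singularities and induction on $\dim\supp\varphi$, we may therefore assume that $\varphi=1$ on a manifold where each of $h,g$ is either zero or locally a monomial times a unit, in common coordinates. We work near a compact fibre, so finitely many exponents occur. The cases $h=0$ and $g=0$ are trivial.

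At a common zero of $h$ and $g$, let $\alpha$ and $\alpha'$ be their exponents. If $\supp\alpha\subseteq\supp\alpha'$, then $h+g^N$ is $h$ times a unit and $V(h)\subseteq V(g)$, so both sides equal $\phi_h1$. Otherwise $\alpha$ and $\alpha'$ are independent, and the units can be absorbed in the coordinates. Then $V(h+g^N)$ is smooth outside $V(g)$, so both sides vanish off $V(h,g)$. Summing over torus orbits, one finds that at the chosen point both sides equal
\[
1-[\alpha]-N[\alpha']+N[\alpha,\alpha'].
\]
Here $[\alpha]$ is the non-zero entry of $\alpha$ if there is only one, $[\alpha,\alpha']$ is $|\det(\alpha,\alpha')|$ if $\alpha$ and $\alpha'$ together involve exactly two variables, and both symbols are $0$ otherwise. This proves \eqref{iom}.

Applying \eqref{iom} $n$ times, we see that the stalk Euler characteristic of $\Phi_{h_a}\cc[n]$ vanishes away from $0$ and equals $\sum_J\lambda^J_{f,\ell}b^J$ at $0$. A perverse sheaf has non-zero Euler characteristic at the generic points of its support, and here the support is $\Sigma h_a$ by (F2). So the singularity is isolated, and the value at $0$ is $\mu(h_a)$.
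\end{proof}

\begin{proof}[Proof of item \textup{(2)}]
Suppose that the L\^e numbers are defined, and let $d=\dim_0\Sigma f$. By \cite[Theorem 4.5, Corollary 4.6]{M1}, for steep $a$ we have
\[
\mu(f+\ell_1^{a_1}+\dots+\ell_d^{a_d})=\sum_k\lambda^k_{f,\ell}\,b^{[k]} .
\]
By finite determinacy, this is $\mu(h_a)$. Comparison with item (1) gives all the $\lambda^J_{f,\ell}$.

Conversely, suppose that $\lambda^J_{f,\ell}=0$ for non-initial $J$. Put
\[
\cK_k=\Psi_{\ell_k}\cdots\Psi_{\ell_1}\Phi_f\cc[n].
\]
We first show that each $\Phi_{\ell_{k+1}}\cK_k$ is supported at $0$, that is, that the coordinates are isolating in the sense of \cite{M3}. Let $\cK$ be a non-zero germ of a perverse sheaf. If $g$ vanishes on its support, then $\Phi_g\cK=\cK$. If not, then the germ $\Psi_g\cK$ is non-zero. For simple $\cK$ this is seen at the generic points of $V(g)\cap\supp\cK$, and the general case follows by exactness.

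Starting from $\Phi_{\ell_{k+1}}\cK_k$, use $g=\ell_{k+2},\dots,\ell_n$ in turn, applying $\Phi_g$ in the first case and $\Psi_g$ in the second. If the initial support had positive dimension, some $\Psi$ would be used. We would get $\lambda^J_{f,\ell}\neq0$ for a non-initial $J$, which is excluded.

By (F1), it follows that $\cK_k=\cK_0|_{L_k}[-k]$ away from $0$. We now show by induction on $k$ that
\begin{equation}\label{nochar}
\text{no }(x,\xi)\in\Ch\cK_0\text{ has }0\neq x\in L_k\text{ and }0\neq\xi\in V_{[k+1]}.
\end{equation}
By the case $k-1$ (or trivially, if $k=0$), (F3) applies to $L_k\setminus\{0\}$, and such a $\xi$ restricts on $L_k$ to a non-zero multiple of $d\ell_{k+1}$. Then $x\in\supp\Phi_{\ell_{k+1}}\cK_k$ by (F2), which is impossible.

By (F4) and \eqref{nochar}, we have $\Gamma^{k+1}\cap\Sigma f\cap L_k\subseteq\{0\}$ for $0\leq k\leq n-1$. Let $Z$ be a component of $\Gamma^k$, where $k\geq1$, and consider
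\[
(\ell_j,\partial f/\partial\ell_j)_{j\leq k}\colon Z\to\cc^{2k}.
\]
Its zero fibre is $Z\cap\Sigma f\cap L_k=\{0\}$, so it is finite. On $Z$ we have $df=\sum_{j\leq k}(\partial f/\partial\ell_j)\,d\ell_j$. So the map pulls the standard symplectic form back to zero, and its rank is at most $k$. Thus $\dim Z\leq k$, and equality holds because $\Gamma^k$ is cut out by $n-k$ equations outside $\Sigma f$.

Consequently no component of $\Gamma^{k+1}$ lies in $V(\partial f/\partial\ell_{k+1})$, and $\Lambda^k$ is purely $k$-dimensional or empty. It is supported in $\Gamma^{k+1}\cap\Sigma f$, so it meets $L_k$ at most at $0$. The L\^e numbers are therefore defined.
\end{proof}

\end{document}
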